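\documentclass[12pt]{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage[margin=1.04in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pf}{\mathsf{Filt}_{\mathrm{max}}}
\newcommand{\rest}{\mathbin{\vartriangleright}}
\newcommand{\from}{\colon}
\newcommand{\parrow}{\rightharpoonup}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\cA}{\mathfrak A}
\newcommand{\cB}{\mathfrak B}
\newcommand{\cC}{\mathfrak C}
\newcommand{\ralg}{\mathbf{DRA}}
\newcommand{\hauset}{\mathbf{HausEt}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\ko}[1]{\mathsf{KO}(#1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
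\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The adjunction for difference--restriction algebras]
{A short proof of the adjunction for difference--restriction algebras
with operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial function, \'etale space, Stone duality, operator, grill}

\begin{abstract}
We give a short, self-contained proof of the adjunction, due to
Borlido, Kudryavtseva, and McLean, between difference--restriction
algebras with compatibility preserving operators and Hausdorff \'etale
spaces with additional relations. Domain restriction is itself an
operator, and two of the three fibre conditions on a morphism of
\'etale spaces are the reverse forth and back conditions for its dual
relation. We can therefore treat domain restriction and the additional
operators together, using one application of Zorn's lemma and one
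compactness argument. The completion and duality theorems follow as
corollaries.
\end{abstract}

\maketitle

\section{Introduction}

A collection of partial functions closed under some natural operations
is an algebra, and one may hope to study it through a dual space, as
one studies a Boolean algebra through its ultrafilters. In the Boolean
case, the work of J\'onsson and Tarski \cite{JT}, Halmos \cite{Halmos},
and others shows how to accommodate further operations: an operator
becomes a relation on the dual space, and a homomorphism becomes a
continuous map satisfying a forth and a back condition.

For partial functions, the dual objects are \'etale spaces. Bauer and
Cvetko-Vah \cite{BCV} and Kudryavtseva \cite{Kud} obtained dualities of
this kind for skew Boolean algebras with intersections. Borlido and
McLean \cite{BM1,BM2} studied the weaker signature of \emph{difference}
and \emph{domain restriction}, in which unions are not available, and
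found a discrete adjunction for its atomic algebras. Borlido,
Kudryavtseva, and McLean then proved that all difference--restriction
algebras are dually adjoint to Hausdorff \'etale spaces
\cite[Theorem~3.21]{BKM}, and that the adjunction extends to arbitrary
compatibility preserving operators \cite[Theorem~5.7]{BKM}.

Their proof, which is the only one we know of, has two stages. The
first draws on the algebra of all filters and on the representation
theorem of \cite{BM1}. It checks the conditions on morphisms once for
duals of homomorphisms and once for the counit, and then checks
naturality and the triangle identities. The second stage adds the
operators in six further lemmas. These include an induction over the
arguments of an operator \cite[Lemma~5.9]{BKM} and a separate
construction of ultrafilters, one coordinate at a time, for the back
condition \cite[Lemma~5.10]{BKM}.

In this paper we prove both theorems at once (Theorem~\ref{t:adj}),
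with the same functors, unit, and counit. Three observations account
for the simplification.
\begin{enumerate}[leftmargin=*]
\item Domain restriction is an operator. Its dual relation encodes the
fibres of the \'etale space, and for this relation the reverse forth
and back conditions say that a map preserves fibres and is fibrewise
surjective. So most of the first stage is an instance of the second.
\item A single existence lemma (Lemma~\ref{l:grill}) supplies the
maximal filters needed for compactness, for domain restriction, and
for the operators. No algebra of filters is required.
\item It is enough to prove that the unit is universal. The back
condition then asks for points of a space that is already given, and
compactness provides them. The dual of a homomorphism and the counit
are special cases, and naturality and the triangle identities are
automatic.
\end{enumerate}
Beyond Zorn's lemma and elementary topology, the only result we quote
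is the description of adjunctions by universal arrows. In particular,
we use no result of \cite{BM1,BM2,BKM}. One point in the definition of
a Hausdorff \'etale space needs a correction, which is explained in
Remark~\ref{r:hausdorff}.

The statements and constructions are those of \cite{BKM}, as are several
routine verifications, and the tools are classical.
Lemma~\ref{l:maximal} is a variant of \cite[Corollary~5.2]{BM1}.
Lemma~\ref{l:grill} is a many-variable form of the fact that a grill
\cite{Choquet} is a union of ultrafilters \cite{Thron}, and its proof
is a prime filter argument of the kind used for operators on
distributive lattices \cite{Goldblatt}. The compactness argument is the
one behind Esakia's lemma \cite{Esakia}, and properness is checked as
in \cite[Section~3]{BCV}. Sambin and Vaccaro \cite{SV} derive modal
duality from an adjunction, and Celani \cite{Celani} studies modal
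operators on Tarski algebras, which are the order duals of algebras of
sets under difference. What we contribute is the reduction of the
theorem to these arguments.

\subsubsection*{Structure of paper}
Section~\ref{s:algebras} introduces the algebras and proves the
existence lemma for maximal filters.

Section~\ref{s:adjunction} introduces the spaces and proves the
adjunction (Theorem~\ref{t:adj}).

In Section~\ref{s:completion}, we deduce the completion and duality
theorems of \cite{BKM}, again with operators
(Corollaries~\ref{c:completion} and~\ref{c:duality}).

\section{Algebras of functions and their filters}\label{s:algebras}

Algebras are nonempty, and a partial function is identified with its
graph. We abbreviate $(a_1,\dots,a_n)$ to $\bar a$. The arity $n=0$ is
allowed throughout, an empty product being a singleton. For an
$(n+1)$-ary relation $R$ on a set $X$ and subsets $S_1,\dots,S_n$
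of~$X$, we put
\[
R[S_1,\dots,S_n]\coloneqq
\{z\in X\mid R\bar xz\text{ for some }\bar x\in S_1\times\dots\times S_n\}.
\]
This operation preserves arbitrary unions in each argument.

\begin{definition}
A \defn{difference--restriction algebra} is a $\{-,\rest\}$-algebra
isomorphic to a set of partial functions, between two fixed sets, with
the operations
\[
a-b\coloneqq a\setminus b
\qquad\text{and}\qquad
a\rest b\coloneqq\{(s,t)\in b\mid s\in\dom(a)\}.
\]
Elements $a$ and $b$ are \defn{compatible} if $a\rest b=b\rest a$, that
is, if they agree wherever both are defined.
\end{definition}

This is the definition used in \cite{BKM}, and it allows us to
calculate as though the elements were partial functions. Thus
$0\coloneqq a-a$ is the empty function, $a\cdot b\coloneqq a-(a-b)$ is
the intersection, and the order $\le$ is inclusion. If $b,c\le d$, then
$b\cup c=d-((d-b)-c)$ belongs to the algebra. Hence a join $b+c$, when
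it exists, is a union. The same formulas show that a map that turns $-$
into set difference turns $0$, meets, and existing binary joins into
$\emptyset$, intersections, and unions.

\begin{definition}
An $n$-ary operation $\Omega$ on a difference--restriction algebra is
an \defn{operator} if in each argument, the others being fixed,
\[
\Omega(\dots,0,\dots)=0
\quad\text{and}\quad
\Omega(\dots,b+c,\dots)=\Omega(\dots,b,\dots)+\Omega(\dots,c,\dots)
\]
whenever $b+c$ exists. It is \defn{compatibility preserving} if
$\Omega(\bar a)$ is compatible with $\Omega(\bar b)$ whenever each
$a_i$ is compatible with $b_i$.

Fix a set $\sigma$ of further operation symbols. The category
$\ralg(\sigma)$ consists of the difference--restriction algebras with a
compatibility preserving operator for each symbol of $\sigma$, and
their homomorphisms.
\end{definition}

Since joins are unions, \emph{$\rest$ is a binary operator}. We write
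$\sigma^+\coloneqq\sigma\cup\{\rest\}$.

For the rest of this section, let $\cA$ be a difference--restriction
algebra. A \defn{filter} is a nonempty upward-closed subset that is
closed under meets. It is \defn{proper} if it omits $0$, and
\defn{maximal} if it is maximal among proper filters. We write
$\pf(\cA)$ for the set of maximal filters, and
$\widehat a\coloneqq\{\mu\in\pf(\cA)\mid a\in\mu\}$.

\begin{lemma}\label{l:maximal}
A nonempty subset $\mu$ of $\cA$ is a maximal filter if and only if,
for all $a,b\in\cA$,
\begin{equation}\label{e:maximal}
a-b\in\mu\iff a\in\mu\text{ and }b\notin\mu.
\end{equation}
The implication from left to right holds for every proper filter.
\end{lemma}

\begin{proof}
The last statement follows from $a-b\le a$ and $(a-b)\cdot b=0$. Let
$\mu$ be a maximal filter with $a\in\mu$ and $b\notin\mu$. The filter
generated by $\mu$ and $b$ contains $0$, so $c\cdot b=0$ for some
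$c\in\mu$. Then $a\cdot c\le a-b$, whence $a-b\in\mu$.

Conversely, \eqref{e:maximal} gives $0\notin\mu$ and, applied twice,
shows that $a\cdot b\in\mu$ if and only if $a,b\in\mu$. So $\mu$ is a
proper filter. If $b\notin\mu$, then $a-b\in\mu$ for any $a\in\mu$, so
no proper filter extending $\mu$ contains $b$.
\end{proof}

It follows that
\begin{equation}\label{e:hat}
\widehat{a-b}=\widehat a\setminus\widehat b,\qquad
\widehat 0=\emptyset,\qquad
\widehat{a\cdot b}=\widehat a\cap\widehat b,\qquad
\widehat{a+b}=\widehat a\cup\widehat b,
\end{equation}
the last whenever $a+b$ exists. We give $\pf(\cA)$ the topology with
the sets $\widehat a$ as a basis.

\begin{definition}
A subset $P$ of $\cA^n$ is a \defn{grill} if no tuple in $P$ has an
entry $0$ and, in each coordinate, whenever $b+c$ exists,
\begin{equation}\label{e:grill}
(\dots,b+c,\dots)\in P\iff
(\dots,b,\dots)\in P\text{ or }(\dots,c,\dots)\in P.
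\end{equation}
\end{definition}

\begin{lemma}\label{l:grill}
If $P\subseteq\cA^n$ is a grill and $\bar a\in P$, then there are
maximal filters $\mu_1,\dots,\mu_n$ with
$\bar a\in\mu_1\times\dots\times\mu_n\subseteq P$.
\end{lemma}

\begin{proof}
Taking $b\le c$ in \eqref{e:grill} shows that $P$ is upward closed, so
$P$ includes the product of the principal filters of $a_1,\dots,a_n$.
By Zorn's lemma, these extend to a tuple of filters
$(\mu_1,\dots,\mu_n)$ that is maximal, under coordinatewise inclusion,
subject to $M\coloneqq\mu_1\times\dots\times\mu_n\subseteq P$. Each
$\mu_i$ is proper, since no tuple in $P$ has an entry $0$.

Suppose that one of them, say $\mu_1$, is not a maximal filter. By
Lemma~\ref{l:maximal}, there are $b\in\mu_1$ and $c\in\cA$ such that
neither $c$ nor $b-c$ lies in $\mu_1$. Adjoining either element to the
filter $\mu_1$ takes the product outside $P$. As $P$ is upward closed,
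there are therefore $\bar d,\bar e\in M$ with
\[
(d_1\cdot c,\,d_2,\dots,d_n)\notin P
\qquad\text{and}\qquad
(e_1\cdot(b-c),\,e_2,\dots,e_n)\notin P.
\]
Both statements persist when $\bar d$ and $\bar e$ are decreased, so by
taking meets in $M$ we may assume that $\bar d=\bar e$ and $d_1\le b$.
Then $d_1=d_1\cdot c+d_1\cdot(b-c)$, and \eqref{e:grill} gives
$\bar d\notin P$. This contradicts $M\subseteq P$.
\end{proof}

\begin{corollary}\label{c:compact}
The space $\pf(\cA)$ is Hausdorff, and each $\widehat a$ is compact.
\end{corollary}

\begin{proof}
Given distinct maximal filters $\mu$ and $\nu$, choose
$a\in\mu\setminus\nu$ and $b\in\nu$. Then $\widehat a$ and
$\widehat{b-a}$ separate them.

Let $\mathcal U$ be an open cover of $\widehat a$. By \eqref{e:hat},
the elements $b$ such that $\widehat b$ is not covered by finitely many
members of $\mathcal U$ form a grill $P\subseteq\cA$. If $a\in P$, then
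$a\in\mu\subseteq P$ for some maximal filter $\mu$. But $\mu$ has a
basic neighbourhood $\widehat b$ inside a single member of
$\mathcal U$, and then $b\in\mu\setminus P$. Hence $a\notin P$.
\end{proof}

The \defn{dual relation} of an $n$-ary operator $\Omega$ is defined on
$\pf(\cA)$ by
\begin{equation}\label{e:dual}
R_\Omega\bar\mu\nu\iff
\Omega(\bar a)\in\nu\text{ for all }\bar a\in\mu_1\times\dots\times\mu_n.
\end{equation}

\begin{corollary}\label{c:operator}
Every operator $\Omega$ on $\cA$ satisfies
$\widehat{\Omega(\bar a)}=R_\Omega[\widehat a_1,\dots,\widehat a_n]$.
\end{corollary}

\begin{proof}
The inclusion $\supseteq$ is immediate from \eqref{e:dual}. Let
$\nu\in\widehat{\Omega(\bar a)}$. By \eqref{e:hat}, the set
$\{\bar b\in\cA^n\mid\Omega(\bar b)\in\nu\}$ is a grill, and it contains
$\bar a$. Lemma~\ref{l:grill} gives $\mu_i\in\widehat a_i$ with
$R_\Omega\bar\mu\nu$.
\end{proof}

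\section{Adjunction for algebras with operators}\label{s:adjunction}

We begin by recalling the category of spaces from \cite{BKM}.

\begin{definition}\label{d:space}
A \defn{Hausdorff \'etale space} is a surjective local homeomorphism
$\pi\from X\twoheadrightarrow X_0$ between Hausdorff spaces. We write
$x\sim y$ if $\pi(x)=\pi(y)$, and $x\mathrel Cy$ if $x=y$ or
$x\not\sim y$. An $(n+1)$-ary relation $R$ on $X$
\begin{itemize}[leftmargin=*]
\item has the \defn{compatibility property} if $R\bar xz$,
$R\bar yw$, and $x_i\mathrel Cy_i$ for all $i$ together imply
$z\mathrel Cw$;
\item is \defn{spectral} if $R[S_1,\dots,S_n]$ is open when all the
$S_i$ are open, and is compact and open when all the $S_i$ are compact
and open;
\item is \defn{tight} if, whenever $R\bar xz$ fails, there are compact
open sets $S_i\ni x_i$ with $z\notin R[S_1,\dots,S_n]$.
\end{itemize}
\end{definition}

\begin{definition}
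A partial function $\varphi\from X\parrow Y$ between spaces is
\defn{continuous} if preimages of open sets are open in $X$, and
\defn{proper} if preimages of compact sets are compact. Given
$(n+1)$-ary relations on $X$ and $Y$, both written $R$, we consider two
conditions on $\varphi$.
\begin{itemize}[leftmargin=*]
\item \defn{Reverse forth}: if $R\bar xz$ and every $\varphi(x_i)$ is
defined, then $\varphi(z)$ is defined and
$R\varphi(x_1)\dots\varphi(x_n)\varphi(z)$.
\item \defn{Back}: if $\varphi(z)$ is defined and $R\bar y\varphi(z)$,
then there is $\bar x$ with $R\bar xz$ and $\varphi(x_i)=y_i$ for
all~$i$.
\end{itemize}
\end{definition}

\begin{definition}
An object of $\hauset(\sigma)$ is a Hausdorff \'etale space carrying,
for each $n$-ary $\Omega\in\sigma$, a tight spectral $(n+1)$-ary
relation $R_\Omega$ with the compatibility property. A morphism from
$\pi\from X\twoheadrightarrow X_0$ to $\rho\from Y\twoheadrightarrow Y_0$
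is a continuous proper $\varphi\from X\parrow Y$ that satisfies reverse
forth and back for each $R_\Omega$ and such that, for
$x,x'\in\dom(\varphi)$ and $y\in Y$:
\begin{enumerate}[label=(Q.\arabic*),leftmargin=*]
\item\label{Q1} if $x\sim x'$, then $\varphi(x)\sim\varphi(x')$;
\item\label{Q2} if $x\sim x'$ and $\varphi(x)=\varphi(x')$, then $x=x'$;
\item\label{Q3} if $y\sim\varphi(x)$, then $y=\varphi(x'')$ for some
$x''\sim x$.
\end{enumerate}
\end{definition}

We give each object one more relation, so that it has an $R_\Omega$ for
every $\Omega\in\sigma^+$:
\begin{equation}\label{e:ternary}
R_{\rest}xyz\iff x\sim y\text{ and }y=z.
\end{equation}

\begin{lemma}\label{l:ternary}
The following hold for objects of $\hauset(\sigma)$ and partial
functions between them.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{i:image} $R_{\rest}[U,V]=\pi^{-1}(\pi[U])\cap V$ for all
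$U,V\subseteq X$.
\item\label{i:conditions} Reverse forth and back for $R_{\rest}$ are
equivalent to \ref{Q1} and \ref{Q3}, respectively.
\item\label{i:closed} For $\Omega\in\sigma^+$ and $z\in X$, the set
$\{\bar x\mid R_\Omega\bar xz\}$ is closed in $X^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{i:image} and \ref{i:conditions}, substitute \eqref{e:ternary}
into the definitions. In \ref{i:closed}, if $\Omega\in\sigma$, then
tightness gives each tuple outside the set a neighbourhood
$S_1\times\dots\times S_n$ that misses it. If $\Omega$ is $\rest$, the
set is $\pi^{-1}(\pi(z))\times\{z\}$.
\end{proof}

Thus a morphism is a continuous proper partial function that satisfies
\ref{Q2}, and satisfies reverse forth and back for every
$\Omega\in\sigma^+$.

\subsection{The functor \texorpdfstring{$F$}{F} on objects}

Let $\cA$ be in $\ralg(\sigma)$. For $\mu,\nu\in\pf(\cA)$, define
\[
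\mu\approx\nu\iff a\rest b\in\nu\text{ for all }a\in\mu\text{ and }b\in\nu.
\]

\begin{lemma}\label{l:approx}
Let $\mu$ and $\nu$ be maximal filters.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{i:disjoint} Some $a\in\mu$ and $b\in\nu$ have disjoint
domains if and only if $\mu\not\approx\nu$.
\item\label{i:compatible} Some $a\in\mu$ and $b\in\nu$ are compatible
if and only if $\mu=\nu$ or $\mu\not\approx\nu$.
\end{enumerate}
Moreover, $\approx$ is an equivalence relation.
\end{lemma}

\begin{proof}
\ref{i:disjoint} Let $a\in\mu$ and $b\in\nu$. If their domains are
disjoint, then $a\rest b=0\notin\nu$. Conversely, if
$a\rest b\notin\nu$, then $\nu$ contains $b-(a\rest b)$, whose domain
is disjoint from that of $a$.

\ref{i:compatible} Equal elements are compatible, as are elements with
disjoint domains; this gives the `if' direction. Now let $a\in\mu$ and
$b\in\nu$ be compatible and let $\mu\approx\nu$. For every $c\in\mu$ we
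have $c\ge(a\cdot c)\rest b\in\nu$. Hence $\mu\subseteq\nu$, and so
$\mu=\nu$.

Finally, $\approx$ is symmetric by \ref{i:disjoint}, reflexive because
$a\cdot b\le a\rest b$, and transitive because
$(a\rest b)\rest c\le a\rest c$.
\end{proof}

Let $F(\cA)$ be the quotient map
$\pi_\cA\from\pf(\cA)\twoheadrightarrow\pf(\cA)/{\approx}$, with the
quotient topology on its codomain and the dual relations $R_\Omega$ for
$\Omega\in\sigma$. The action of $F$ on morphisms will come from
Theorem~\ref{t:adj}.

On $F(\cA)$, the two definitions \eqref{e:dual} and \eqref{e:ternary}
of $R_{\rest}$ agree. Indeed, if $a\rest b\in\xi$ for all $a\in\mu$ and
$b\in\nu$, then $\nu\subseteq\xi$, because $a\rest b\le b$. So this
condition is equivalent to $\mu\approx\nu=\xi$.

\begin{proposition}\label{p:F}
$F(\cA)$ is an object of $\hauset(\sigma)$, and $\pi_\cA$ is injective
on each $\widehat a$.
\end{proposition}

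\begin{proof}
Injectivity follows from Lemma~\ref{l:approx}\ref{i:compatible}.
Corollary~\ref{c:operator}, applied to $\rest$, reads
\[
\widehat{a\rest b}=\pi_\cA^{-1}(\pi_\cA[\widehat a])\cap\widehat b.
\]
Taking the union over all $b$, we see that $\pi_\cA[\widehat a]$ is
open. So $\pi_\cA$ is continuous, open, and locally injective, and
hence a local homeomorphism. Its domain is Hausdorff by
Corollary~\ref{c:compact}. If $\mu\not\approx\nu$, choose $a\in\mu$ and
$b\in\nu$ with disjoint domains. The open sets $\pi_\cA[\widehat a]$
and $\pi_\cA[\widehat b]$ are disjoint by
Lemma~\ref{l:approx}\ref{i:disjoint}, so the codomain is Hausdorff too.

Let $\Omega\in\sigma$. Open sets are unions of sets $\widehat a$, and
compact open sets are finite such unions, so $R_\Omega$ is spectral by
Corollaries~\ref{c:compact} and~\ref{c:operator}. If
$R_\Omega\bar\mu\nu$ fails, then there are $a_i\in\mu_i$ with
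$\nu\notin\widehat{\Omega(\bar a)}=R_\Omega[\widehat a_1,\dots,\widehat a_n]$,
so $R_\Omega$ is tight. Lastly, suppose that $R_\Omega\bar\mu\xi$ and
$R_\Omega\bar\nu\zeta$, with $\mu_i\mathrel C\nu_i$ for all $i$. By
Lemma~\ref{l:approx}\ref{i:compatible}, there are compatible
$a_i\in\mu_i$ and $b_i\in\nu_i$. Then $\Omega(\bar a)\in\xi$ and
$\Omega(\bar b)\in\zeta$ are compatible, and the same lemma gives
$\xi\mathrel C\zeta$.
\end{proof}

\subsection{The functor \texorpdfstring{$G$}{G}}

For $\pi\from X\twoheadrightarrow X_0$ in $\hauset(\sigma)$, let
$\ko\pi$ be the set of compact open $U\subseteq X$ on which $\pi$ is
injective; injectivity amounts to $U\times U\subseteq C$. Let $G(\pi)$
be $\ko\pi$ with the operations
\[
U-V\coloneqq U\setminus V
\qquad\text{and}\qquad
\Omega(\bar U)\coloneqq R_\Omega[U_1,\dots,U_n]\quad(\Omega\in\sigma^+).
\]
For a morphism $\varphi$, let $G\varphi(U)\coloneqq\varphi^{-1}(U)$.

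\begin{proposition}\label{p:G}
These assignments define a functor
$G\from\hauset(\sigma)^\op\to\ralg(\sigma)$.
\end{proposition}

\begin{proof}
\underline{Objects}: Let $U,V\in\ko\pi$. The sets $V$ and $\pi[U]$ are
compact and open in Hausdorff spaces, so are clopen. Thus each of $U-V$
and $U\rest V=\pi^{-1}(\pi[U])\cap V$ is the intersection of a member
of $\ko\pi$ with a clopen set, and so lies in $\ko\pi$. The map
$U\mapsto\{(\pi(x),x)\mid x\in U\}$ is a $\{-,\rest\}$-isomorphism onto
an algebra of partial functions. It shows that $U$ and $V$ are
compatible exactly when $U\times V\subseteq C$.

Let $\Omega\in\sigma$. By the compatibility property, if
$U_i\times V_i\subseteq C$ for all $i$, then
$\Omega(\bar U)\times\Omega(\bar V)\subseteq C$. Since $R_\Omega$ is
spectral, the case $\bar U=\bar V$ shows that $\ko\pi$ is closed under
$\Omega$. The general case shows that $\Omega$ is compatibility
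preserving. It is an operator because it preserves unions in each
argument.

\noindent\underline{Morphisms}: Let $\varphi$ be a morphism from $\pi$
to $\rho$ and let $U\in\ko\rho$. Then $\varphi^{-1}(U)$ is compact and
open, and $\pi$ is injective on it by \ref{Q1} and \ref{Q2}. Preimages
preserve differences, and for $\Omega\in\sigma^+$ we have
\[
\varphi^{-1}(R_\Omega[U_1,\dots,U_n])
=R_\Omega[\varphi^{-1}(U_1),\dots,\varphi^{-1}(U_n)],
\]
where back gives $\subseteq$ and reverse forth gives $\supseteq$. So
$G\varphi$ is a homomorphism. Taking preimages respects identities and
reverses composition.
\end{proof}

\subsection{The universal property}

By Corollary~\ref{c:compact} and Proposition~\ref{p:F}, each
$\widehat a$ belongs to $\ko{\pi_\cA}$. By \eqref{e:hat} and
Corollary~\ref{c:operator}, the map
\[
\eta_\cA\from\cA\to GF(\cA),\qquad a\mapsto\widehat a,
\]
is a homomorphism.

\begin{proposition}\label{p:universal}
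Let $\cA$ be in $\ralg(\sigma)$ and $\pi\from X\twoheadrightarrow X_0$
in $\hauset(\sigma)$. For every homomorphism $h\from\cA\to G(\pi)$,
there is exactly one morphism $\varphi$ from $\pi$ to $F(\cA)$ with
$G\varphi\circ\eta_\cA=h$. It is given by
\begin{equation}\label{e:transpose}
\varphi(x)=\{a\in\cA\mid x\in h(a)\},
\end{equation}
and is undefined where this set is empty.
\end{proposition}

\begin{proof}
The required equation says that $\varphi^{-1}(\widehat a)=h(a)$ for all
$a$. Since filters are nonempty, this is equivalent to the stated
description of $\varphi$, which proves uniqueness. Since $h$ preserves
differences, the set in \eqref{e:transpose} satisfies
\eqref{e:maximal}, so it is a maximal filter when nonempty. It remains
to show that $\varphi$ is a morphism.

Each $h(a)$ is open, so $\varphi$ is continuous. A compact
$L\subseteq\pf(\cA)$ is closed and lies in some finite union
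$\widehat a_1\cup\dots\cup\widehat a_k$. Then $\varphi^{-1}(L)$ is the
compact set $h(a_1)\cup\dots\cup h(a_k)$ with the open set
$\varphi^{-1}(\pf(\cA)\setminus L)$ removed, so $\varphi$ is proper. If
$\varphi(x)=\varphi(x')$, then $x$ and $x'$ lie in a common $h(a)$, on
which $\pi$ is injective. This gives \ref{Q2}.

Now fix $\Omega\in\sigma^+$ and $z\in X$. For $\bar a\in\cA^n$, put
\[
K(\bar a)\coloneqq
\{\bar x\in h(a_1)\times\dots\times h(a_n)\mid R_\Omega\bar xz\}.
\]
By Lemma~\ref{l:ternary}\ref{i:closed}, this set is compact and closed
in $X^n$. As $h$ preserves $\Omega$,
\begin{equation}\label{e:key}
K(\bar a)\ne\emptyset\iff z\in h(\Omega(\bar a))
\iff\varphi(z)\text{ is defined and contains }\Omega(\bar a).
\end{equation}

\noindent\underline{Reverse forth}: Suppose that $R_\Omega\bar xz$ and
that every $\varphi(x_i)$ is defined. Then $\bar x\in K(\bar a)$ for
every $\bar a$ in the nonempty set
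$\varphi(x_1)\times\dots\times\varphi(x_n)$. By \eqref{e:key},
$\varphi(z)$ is defined and
$R_\Omega\varphi(x_1)\dots\varphi(x_n)\varphi(z)$.

\noindent\underline{Back}: Suppose that $\varphi(z)$ is defined and
$R_\Omega\bar\mu\varphi(z)$. The sets $K(\bar a)$, for
$\bar a\in\mu_1\times\dots\times\mu_n$, are nonempty by \eqref{e:key}.
They are closed under binary intersections, since $h$ preserves meets.
By compactness, they have a common point $\bar x$. Then
$R_\Omega\bar xz$, and each $\varphi(x_i)$ is defined and includes
$\mu_i$. By maximality, $\varphi(x_i)=\mu_i$.

By Lemma~\ref{l:ternary}\ref{i:conditions}, the case of $\rest$ gives
\ref{Q1} and \ref{Q3}.
\end{proof}

\begin{theorem}[{\cite[Theorems~3.21 and~5.7]{BKM}}]\label{t:adj}
For a homomorphism $h\from\cA\to\cB$ and $\xi\in\pf(\cB)$, let
$Fh(\xi)\coloneqq h^{-1}(\xi)$ whenever this set is nonempty. Then
$F\from\ralg(\sigma)\to\hauset(\sigma)^\op$ is a functor, and
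\[
F\dashv G.
\]
The unit is $\eta$. The counit, as a morphism from $\pi$ to $FG(\pi)$
in $\hauset(\sigma)$, is given by
$\lambda_\pi(x)\coloneqq\{U\in\ko\pi\mid x\in U\}$ whenever this set is
nonempty. On forgetting the operators and relations, one obtains the
adjunction for $\sigma=\emptyset$.
\end{theorem}

\begin{proof}
We use the following standard fact
\cite[Section~IV.1, Theorem~2(ii)]{MacLane}. Let $G$ be a functor, and
suppose that each object $A$ of its codomain has an arrow
$\eta_A\from A\to G(FA)$ such that every $h\from A\to GD$ equals
$Gh^\flat\circ\eta_A$ for a unique $h^\flat\from FA\to D$. Then setting
$Fh\coloneqq(\eta_B\circ h)^\flat$, for $h\from A\to B$, makes $F$ a
functor left adjoint to $G$, with unit $\eta$ and counit
$(\mathrm{id}_{GD})^\flat$.

Propositions~\ref{p:G} and~\ref{p:universal} supply the hypotheses.
Applying \eqref{e:transpose} to $\eta_\cB\circ h$ and to
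$\mathrm{id}_{G(\pi)}$ gives the stated formulas. The last assertion
holds because the underlying spaces, sets, and maps were all defined
without reference to $\sigma$.
\end{proof}

\begin{remark}\label{r:hausdorff}
In \cite[Definition~3.3]{BKM}, the space $X$ is required to be
Hausdorff, and it is asserted, and later used, that $X_0$ is then
Hausdorff. This has to be made a hypothesis, as in
Definition~\ref{d:space}. Let $S$ be the one-point compactification of
$\mathbb N$, let $X=S\times\{0,1\}$, and form $X_0$ by identifying
$(k,0)$ with $(k,1)$ for each $k\in\mathbb N$. The quotient map $\pi$
is a local homeomorphism, but $X_0$ is not Hausdorff. Moreover,
$(S\times\{0\})\rest(S\times\{1\})=\mathbb N\times\{1\}$ is not
compact, so $G(\pi)$ is not defined.

No generality is lost. We used the hypothesis on $X_0$ only to see that
$\ko\pi$ is closed under $\rest$ and that fibres are closed. Fibres are
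closed as soon as $X$ is Hausdorff, since every point has a
neighbourhood meeting a given fibre at most once. So the same proof
gives Theorem~\ref{t:adj} for the category of all those \'etale spaces
with $X$ Hausdorff on which $G$ is defined.
\end{remark}

\section{Completion and duality}\label{s:completion}

We finish by deducing the completion and duality theorems of
\cite[Sections~4 and~5]{BKM}.

\begin{definition}
An algebra in $\ralg(\sigma)$ is \defn{finitarily compatibly complete}
if every finite set of pairwise compatible elements has a join. A
\defn{finitary compatible completion} of $\cA$ is an embedding
$\iota\from\cA\hookrightarrow\cC$ into such an algebra, with every
element of $\cC$ a finite join of elements of $\iota[\cA]$.
\end{definition}

Every $G(\pi)$ is finitarily compatibly complete, since a finite union
$U$ of pairwise compatible members of $\ko\pi$ is compact and open and
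satisfies $U\times U\subseteq C$.

\begin{corollary}\label{c:completion}
The map $\eta_\cA$ is a finitary compatible completion of $\cA$, and is
an isomorphism if $\cA$ is finitarily compatibly complete. For any
finitary compatible completion $\iota\from\cA\hookrightarrow\cC$, there
is a unique isomorphism $\theta\from GF(\cA)\to\cC$ with
$\theta\circ\eta_\cA=\iota$.
\end{corollary}

\begin{proof}
The nonzero elements of $\cA$ form a grill. So if $a\not\le b$, then
$\widehat a\setminus\widehat b=\widehat{a-b}$ is nonempty by
Lemma~\ref{l:grill}, and thus $\eta_\cA$ is injective. Each
$U\in GF(\cA)$ is compact and open, so has the form
$\widehat a_1\cup\dots\cup\widehat a_k$. Hence $\eta_\cA$ is a
completion. Elements with a common upper bound are compatible, and
embeddings reflect compatibility, so the $a_j$ are pairwise compatible.
If $\cA$ is finitarily compatibly complete, they have a join $a$, and
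$U=\widehat a$.

Given $\iota$, the homomorphism
$\theta\coloneqq\eta_\cC^{-1}\circ GF\iota$ satisfies
$\theta\circ\eta_\cA=\iota$. Any homomorphism with this property sends
$\widehat a_1\cup\dots\cup\widehat a_k$ to
$\iota(a_1)+\dots+\iota(a_k)$, so $\theta$ is unique. Every element of
$\cC$ is such a join, with the $a_j$ pairwise compatible, so $\theta$
is surjective. It sends only $\emptyset$ to $0$ and preserves
differences, so it is injective.
\end{proof}

\begin{corollary}\label{c:duality}
The adjunction restricts to a duality between the finitarily compatibly
complete algebras in $\ralg(\sigma)$ and the objects
$\pi\from X\twoheadrightarrow X_0$ of $\hauset(\sigma)$ for which $X$
is locally compact and zero-dimensional, that is, has a basis of
compact open sets.
\end{corollary}

\begin{proof}
Both functors take values in the stated subcategories. By
Corollary~\ref{c:completion}, it suffices to show that $\lambda_\pi$ is
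an isomorphism when $X$ has a basis of compact open sets. In that case
$\ko\pi$ is also a basis, because $\pi$ is locally injective. So
$\lambda_\pi$ is total and, as $X$ is Hausdorff, injective. By
compactness, the members of a maximal filter $\mu$ of $\ko\pi$ have a
common point $x$, and then $\mu=\lambda_\pi(x)$ by maximality. Thus
$\lambda_\pi$ is a bijection. It takes each basic open set $U$ to
$\widehat U$, so it is a homeomorphism. For a bijection, reverse forth
and back say together that a relation is preserved and reflected. Hence
$\lambda_\pi^{-1}$ also satisfies both conditions for every
$\Omega\in\sigma^+$, and is a morphism.
\end{proof}

\end{document}
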